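\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[A short proof of the Dixit--Gupta formula]{A short proof of the Dixit--Gupta formula for $\zeta^{2}(2m+1)$ and of its generalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Ramanujan-type formula of Dixit and Gupta for $\zeta^2(2m+1)$, in its general form involving the divisor function $\sigma_z(n)$. The Bessel series in the formula is written as an integral of a product of two Lambert series. Once one factor is transformed, the required symmetry is visible in the integrand. The deduction is the same for every non-zero integer $m$, and it needs no Mellin inversion, no contour integration and no growth estimate for $\Gamma(s)$ or $\zeta(s)$.
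\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Euler expressed the even zeta values through the Bernoulli numbers:
\begin{equation}\label{euler}
\zeta(2j)=(-1)^{j+1}\frac{(2\pi)^{2j}B_{2j}}{2(2j)!}\qquad(j\geq0).
\end{equation}
Nothing comparable is known for $\zeta(3),\zeta(5),\dots$. The classical substitute is a transformation found by Ramanujan. If $m$ is a non-zero integer and $\alpha,\beta>0$ satisfy $\alpha\beta=\pi^2$, then
\begin{align}\label{ram}
\alpha^{-m}\bigg\{\frac{\zeta(2m+1)}{2}+\sum_{n=1}^{\infty}\frac{n^{-2m-1}}{e^{2\alpha n}-1}\bigg\}
&=(-\beta)^{-m}\bigg\{\frac{\zeta(2m+1)}{2}+\sum_{n=1}^{\infty}\frac{n^{-2m-1}}{e^{2\beta n}-1}\bigg\}\nonumber\\
&\quad-2^{2m}\sum_{j=0}^{m+1}\frac{(-1)^jB_{2j}B_{2m+2-2j}}{(2j)!(2m+2-2j)!}\alpha^{m+1-j}\beta^j.
\end{align}
Here and below, a sum over $0\le j\le m+1$ is empty when $m\le-2$. The history of \eqref{ram} is told in the surveys \cite{bs} and \cite{dixit}.

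Koshliakov \cite{kosh} studied a series of Bessel functions which does for the divisor function $d(n)$ what $1/(e^{2\pi x}-1)$ does for the constant sequence. Building on his work, Dixit and Gupta \cite{dg} discovered an analogue of \eqref{ram} for $\zeta^2(2m+1)$. Their main theorem extends it by a complex variable $z$. To prove it, they write their series as the inverse Mellin transform of a product of four zeta functions divided by a cosine. They move the line of integration, using Stirling's formula and bounds for $\zeta(s)$ in vertical strips, and compute residues of five kinds. The details are given for $m>0$, and the case $m<0$ is said to be similar.

Banerjee and Sahani \cite{bansah} reached the higher powers $\zeta^k(2m+1)$ by the same route, and Gautam's extension to number fields \cite{gautam} also starts from such a line integral. A different argument is due to P.~Chavan, S.~Chavan, Vignat and Wakhare \cite{ccvw}. They take Koshliakov's partial fraction expansion of his Bessel series as known, and obtain the case $z=0$, $m>0$ by rearranging a double series. That double series diverges for $m<0$.

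It is pointed out in \cite{dg} that squaring \eqref{ram} leads to nothing useful. The purpose of this note is to show that the whole theorem drops out if the Lambert series is instead squared under \emph{multiplicative convolution}.

\section{The results}\label{results}
Throughout, $m$ is a non-zero integer, $\epsilon=e^{i\pi/4}$, $\sigma_z(n)=\sum_{d\mid n}d^z$, and $K_z$ is the modified Bessel function of the second kind. Complex powers take their principal values. As in \cite{dg}, for $\rho,x>0$ put
\begin{equation*}
\Omega_{\rho}(x,z):=2\sum_{j=1}^{\infty}\sigma_{-z}(j)j^{z/2}\left(\epsilon^{z}K_{z}\big(4\rho\epsilon\sqrt{jx}\big)+\epsilon^{-z}K_{z}\big(4\rho\overline{\epsilon}\sqrt{jx}\big)\right).
\end{equation*}
The formula for $\zeta^2(2m+1)$, in which $\gamma$ is Euler's constant, reads as follows.

\begin{theorem}[{Dixit and Gupta \cite[Theorem 2.1]{dg}}]\label{square}
For $\rho>0$, let
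\begin{equation*}
\Psi_\rho:=\zeta^{2}(2m+1)\left(\gamma+\log\frac{\rho}{\pi}-\frac{\zeta'(2m+1)}{\zeta(2m+1)}\right)+\sum_{n=1}^{\infty}\frac{d(n)\Omega_{\rho}(n,0)}{n^{2m+1}}.
\end{equation*}
If $\alpha,\beta>0$ and $\alpha\beta=\pi^2$, then
\begin{equation}\label{squareeqn}
(\alpha^2)^{-m}\Psi_\alpha=(-\beta^2)^{-m}\Psi_\beta-\pi2^{4m}\sum_{j=0}^{m+1}\frac{(-1)^{j}B^2_{2j}B^2_{2m+2-2j}}{((2j)!)^2((2m+2-2j)!)^2}\alpha^{2j}\beta^{2m+2-2j}.
\end{equation}
\end{theorem}

It is the limiting case $z\to0$ of their main theorem. To state the latter, write
\begin{align*}
S_\rho(z)&:=\sum_{n=1}^{\infty}\frac{\sigma_{-z}(n)n^{z/2}\Omega_{\rho}(n,z)}{n^{2m+1}},\\
Z(z)&:=\tfrac12\zeta(2m+1)\zeta(2m+1-z)\zeta(1+z).
\end{align*}

\begin{theorem}[{Dixit and Gupta \cite[Theorem 2.2]{dg}}]\label{main}
Suppose that $\alpha,\beta>0$, that $\alpha\beta=\pi^2$, and that $z\in\mathbb C$ is neither an odd integer nor one of $0,\pm2m$. Then
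\begin{align}\label{maineqn}
&(\alpha^2)^{-m}\left\{S_\alpha(z)+\Big(\frac\alpha\pi\Big)^{z}Z(z)+\Big(\frac\alpha\pi\Big)^{-z}\frac{Z(-z)}{\cos(\pi z/2)}\right\}\nonumber\\
&=(-\beta^2)^{-m}\left\{S_\beta(-z)+\Big(\frac\beta\pi\Big)^{-z}Z(-z)+\Big(\frac\beta\pi\Big)^{z}\frac{Z(z)}{\cos(\pi z/2)}\right\}\nonumber\\
&\quad+(-1)^m\pi2^{2m}\sum_{j=0}^{m+1}\frac{(-1)^{j}B_{2j}B_{2m+2-2j}\,\zeta(2m+2-2j-z)\zeta(2j+z)}{(2j)!(2m+2-2j)!}\Big(\frac{\alpha}{\beta}\Big)^{2j-m-1+z/2}.
\end{align}
\end{theorem}

We shall see that the two Bessel functions in $\Omega_\rho(x,z)$ need not be kept together. For $\Re(w)>0$, define
\begin{equation}\label{Hdef}
H(w):=2\sum_{n,j=1}^{\infty}\frac{\sigma_{-z}(n)\sigma_{-z}(j)(nj)^{z/2}}{n^{2m+1}}K_z\big(4\pi w\sqrt{nj}\big).
\end{equation}
Let $p_k$ be the coefficients that occur in \eqref{ram}, namely,
\begin{equation}\label{pk}
\begin{gathered}
p_0:=-\tfrac12\zeta(2m+1),\qquad p_{2m}:=\tfrac12(-1)^m\zeta(2m+1),\\
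p_{2j-1}:=(-1)^{m+j}2^{2m}\pi^{2m+1}\frac{B_{2j}B_{2m+2-2j}}{(2j)!(2m+2-2j)!}\qquad(0\le j\le m+1).
\end{gathered}
\end{equation}
A sum over $k$ always runs over these finitely many indices, all of which satisfy $|k|\le2|m|+1$. Finally, let
\begin{equation}\label{Rdef}
R(w):=\sum_k\frac{c_k\,w^{z+2k}}{2\cos(\pi(z+k)/2)},\qquad c_k:=p_k\,\zeta(1+k+z)\zeta(2m+1-k-z).
\end{equation}

\begin{theorem}\label{single}
For $z\in\mathbb C\setminus\mathbb Z$ and $\Re(w)>0$,
\begin{equation}\label{singleeqn}
H(w)-R(w)=w^{4m}\big(H(1/w)-R(1/w)\big).
\end{equation}
\end{theorem}

Theorem \ref{main} is a linear combination of two instances of \eqref{singleeqn}.

\begin{remark}
Two ideas in the proof are borrowed. Expanding an integral of two Eisenstein-type series, taken at $t$ and $1/t$, into a quadruple sum and regrouping the indices is the device of Rogers and Zudilin \cite{rz}; see also \cite[Section 7]{brunault}. Transforming just one factor of a product is modelled on the classical passage from theta functions to the Bessel expansion of Epstein's zeta function \cite{sc}, an expansion closely tied to the Ramanujan--Guinand formula \cite{cohen}. To our knowledge, their use to deduce Theorem \ref{main} from \eqref{ram} is new.
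\end{remark}

Section \ref{prelim} lists the tools, and Section \ref{proofs} proves Theorems \ref{single}, \ref{main} and \ref{square} in that order. So that no contour integration is concealed in \eqref{ram}, Section \ref{ramsec} recalls an elementary proof of it for all $m\ne0$.

\section{Nuts and bolts}\label{prelim}
We use the functional equation \cite[Chapter II]{titch}
\begin{equation}\label{fe}
\zeta(1-s)=2(2\pi)^{-s}\cos(\pi s/2)\Gamma(s)\zeta(s),
\end{equation}
and the integral $K_z(x)=\frac12\int_0^\infty e^{-x(t+1/t)/2}t^{-z-1}\,dt$, valid for $\Re(x)>0$ and all $z$ \cite[\S6.22]{watson}. Rescaling $t$ in the latter gives, for $u,v>0$ and $\Re(w)>0$,
\begin{equation}\label{K}
\int_0^\infty e^{-2\pi w(ut+v/t)}t^{-z-1}\,dt=2(u/v)^{z/2}K_z\big(4\pi w\sqrt{uv}\big).
\end{equation}

Denote the Lambert series in \eqref{ram} by
\begin{equation*}
L(y):=\sum_{n=1}^\infty\frac{n^{-2m-1}}{e^{2\pi ny}-1}=\sum_{a,b=1}^\infty a^{-2m-1}e^{-2\pi aby}\qquad(\Re(y)>0).
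\end{equation*}
With $\alpha=\pi y$, $\beta=\pi/y$ and $j$ replaced by $m+1-j$, formula \eqref{ram} becomes
\begin{equation}\label{ramL}
L(y)=(-y^2)^mL(1/y)+\sum_kp_ky^k.
\end{equation}
Both sides are holomorphic, so \eqref{ramL} extends from $y>0$ to $\Re(y)>0$.

Applying $e^{-x}\ll_A x^{-A}$ to each term of the double series, we get
\begin{equation}\label{bound}
|L(y)|\le L(\Re y)\ll_{A,m}(\Re y)^{-A}\qquad\text{for every }A\ge2|m|+1.
\end{equation}
Hence, for $\Re(w)>0$ and non-integral $s$ with $\Re(s)>2|m|+1$, termwise integration and \eqref{fe} yield
\begin{equation}\label{mellin}
\int_0^\infty L(wt)t^{s-1}\,dt=\frac{\Gamma(s)\zeta(s)\zeta(2m+1+s)}{(2\pi w)^{s}}=\frac{\zeta(1-s)\zeta(2m+1+s)}{2\cos(\pi s/2)}\,w^{-s}.
\end{equation}

\section{The transformation with the additional variable $z$}\label{proofs}
The first step identifies $H$ as the convolution square of $L$.

\begin{lemma}\label{conv}
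Let $\Re(w)>0$ and $z\in\mathbb C$. The series \eqref{Hdef} converges absolutely, and
\begin{equation}\label{conveqn}
H(w)=\int_0^\infty L(wt)L(w/t)\,t^{-z-1}\,dt.
\end{equation}
Moreover, $H(w)$ is an even entire function of $z$.
\end{lemma}

\begin{proof}
Use \eqref{bound} with $A=2|m|+1$ for one factor and with $A$ large for the other. This shows that $L(t\Re w)L(t^{-1}\Re w)\ll\min(t,1/t)^{B}$ for every fixed $B>0$. So the integral is entire in $z$, and the substitution $t\mapsto1/t$ shows that it is even. The same bound allows us to multiply out the two series and integrate termwise. By \eqref{K}, the result is the absolutely convergent series
\begin{equation*}
2\sum_{a,b,c,d=1}^\infty(ac)^{-2m-1}\Big(\frac{ab}{cd}\Big)^{z/2}K_z\big(4\pi w\sqrt{abcd}\big).
\end{equation*}
Collect the terms with $ac=n$ and $bd=j$. Since $\sum_{ac=n}(a/c)^{z/2}=\sigma_{-z}(n)n^{z/2}$, and likewise for $j$, we obtain \eqref{Hdef}.
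\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Both sides of \eqref{singleeqn} are holomorphic in $z$ on the connected set $\mathbb C\setminus\mathbb Z$, so we may assume that $\Re(z)<-6|m|-2$. By \eqref{bound}, all the integrals below then converge absolutely. Apply \eqref{ramL} to the factor $L(w/t)$ in \eqref{conveqn}:
\begin{equation*}
H(w)=(-w^2)^m\int_0^\infty L(tw)L(t/w)\,t^{-z-2m-1}\,dt+\sum_kp_kw^k\int_0^\infty L(wt)\,t^{-z-k-1}\,dt.
\end{equation*}
By \eqref{mellin} with $s=-z-k$, the sum over $k$ is $R(w)$. Thus
\begin{equation}\label{sym}
(-w^2)^{-m}\big(H(w)-R(w)\big)=\int_0^\infty L(tw)L(t/w)\,t^{-z-2m-1}\,dt.
\end{equation}
The right-hand side does not change when $w$ is replaced by $1/w$, and \eqref{singleeqn} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=\alpha/\pi=\pi/\beta$. By the definitions, and because $H$ is even in $z$,
\begin{equation}\label{SH}
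S_\alpha(z)=\epsilon^zH(\epsilon r)+\epsilon^{-z}H(\overline\epsilon r),\qquad
S_\beta(-z)=\epsilon^zH(\overline\epsilon/r)+\epsilon^{-z}H(\epsilon/r).
\end{equation}
In particular, both series are entire in $z$. Every term of \eqref{maineqn} is therefore continuous at each $z$ allowed in the theorem, and we may assume that $z\notin\mathbb Z$. The same combinations of $R$ are read off from \eqref{Rdef}:
\begin{align*}
\epsilon^zR(\epsilon r)+\epsilon^{-z}R(\overline\epsilon r)&=\sum_kc_kr^{z+2k},\\
\epsilon^zR(\overline\epsilon/r)+\epsilon^{-z}R(\epsilon/r)&=\sum_kc_kr^{-z-2k}\frac{\cos(\pi k/2)}{\cos(\pi(z+k)/2)}=\frac{c_0r^{-z}+c_{2m}r^{-z-4m}}{\cos(\pi z/2)}.
\end{align*}
Here $c_0=-Z(z)$ and $c_{2m}=(-1)^mZ(-z)$.

Now add $\epsilon^z$ times \eqref{singleeqn} at $w=\epsilon r$ to $\epsilon^{-z}$ times \eqref{singleeqn} at $w=\overline\epsilon r$. At both points $w^{4m}=(-1)^mr^{4m}$, so
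\begin{align*}
S_\alpha(z)+r^zZ(z)+\frac{r^{-z}Z(-z)}{\cos(\pi z/2)}
&=(-1)^mr^{4m}\left\{S_\beta(-z)+r^zZ(-z)+\frac{r^{-z}Z(z)}{\cos(\pi z/2)}\right\}\\
&\quad+\sum_{j=0}^{m+1}p_{2j-1}\,\zeta(2j+z)\zeta(2m+2-2j-z)\,r^{z+4j-2}.
\end{align*}
Multiply by $\alpha^{-2m}=(\pi r)^{-2m}$ and insert \eqref{pk}. Since $r^2=\alpha/\beta$, this is \eqref{maineqn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
As $z\to0$, we have $\zeta(1+z)=1/z+\gamma+O(|z|)$, and hence
\begin{equation*}
\Big(\frac\rho\pi\Big)^zZ(z)=\frac{\zeta^2(2m+1)}{2}\left(\frac1z+\gamma+\log\frac\rho\pi-\frac{\zeta'(2m+1)}{\zeta(2m+1)}\right)+O(|z|).
\end{equation*}
Since $\cos(\pi z/2)=1+O(|z|^2)$, the poles cancel within each pair of braces in \eqref{maineqn}, and the two expressions in braces tend to $\Psi_\alpha$ and $\Psi_\beta$. By \eqref{euler},
\begin{equation}\label{zz}
\zeta(2j)\zeta(2m+2-2j)=(-1)^{m+1}2^{2m}\pi^{2m+2}\frac{B_{2j}B_{2m+2-2j}}{(2j)!(2m+2-2j)!}.
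\end{equation}
As $\pi^{2m+2}=(\alpha\beta)^{m+1}$, the last term of \eqref{maineqn} tends to the last term of \eqref{squareeqn}.
\end{proof}

\section{Ramanujan's formula without contour integration}\label{ramsec}
The arguments of this section are known. For $m>0$ see \cite{bradley} and \cite{chavan}; for $m<0$ they go back to Eisenstein, and we follow \cite[Chapter VII, \S4]{serre}. The starting point is the partial fraction expansion
\begin{equation}\label{pf}
\frac12+\frac1{e^{2\pi x}-1}=\frac{\coth(\pi x)}{2}=\frac1{2\pi}\sum_{l\in\mathbb Z}\frac1{x+il}=\frac1{2\pi x}+\frac x\pi\sum_{l=1}^\infty\frac1{x^2+l^2},
\end{equation}
where $x\neq0$ is real and the terms $\pm l$ are taken together. Let $y>0$ and $F(y):=L(y)+\frac12\zeta(2m+1)$. By \eqref{zz}, formula \eqref{ramL} says that
\begin{equation}\label{F}
F(y)-(-y^2)^mF(1/y)=\frac1\pi\sum_{j=0}^{m+1}(-1)^{j-1}\zeta(2j)\zeta(2m+2-2j)\,y^{2j-1}.
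\end{equation}

\begin{proof}[Proof of \eqref{F}]
First let $m\geq1$. Put $x=ny$ in \eqref{pf}, multiply by $n^{-2m-1}$ and sum over $n\ge1$. Do the same for $1/y$, with the names $n$ and $l$ exchanged. The left-hand side of \eqref{F} is then seen to be
\begin{equation*}
\frac{\zeta(2m+2)}{2\pi}\left(y^{-1}-(-1)^my^{2m+1}\right)+\frac y\pi\sum_{n,l=1}^\infty\frac{n^{-2m}-(-y^2)^ml^{-2m}}{n^2y^2+l^2}.
\end{equation*}
The first part supplies the terms $j=0$ and $j=m+1$. The summand in the second part equals the geometric sum $\sum_{j=1}^m(-y^2)^{j-1}l^{-2j}n^{2j-2m-2}$, which supplies the others.

Next let $m\le-1$, and put $\kappa=-2m$ and $C=\frac12(\kappa-1)!\,(2\pi)^{-\kappa}$. Differentiating \eqref{pf} $\kappa-1$ times gives $\sum_{a\ge1}a^{\kappa-1}e^{-2\pi ax}=2C\sum_{l\in\mathbb Z}(x+il)^{-\kappa}$ for $x>0$. Also, $\frac12\zeta(1-\kappa)=C\sum_{l\ne0}(il)^{-\kappa}$ by \eqref{fe}. Therefore, with the term $n=l=0$ omitted,
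\begin{equation*}
F(y)=C\sum_{n\in\mathbb Z}\sum_{l\in\mathbb Z}(ny+il)^{-\kappa},\qquad(-y^2)^mF(1/y)=C\sum_{l\in\mathbb Z}\sum_{n\in\mathbb Z}(ny+il)^{-\kappa}.
\end{equation*}
For $m\le-2$ the double series converges absolutely, so both sides of \eqref{F} vanish. For $m=-1$, its terms differ by the summable amount $O((n^2+l^2)^{-2})$ from
\begin{equation*}
u_{n,l}:=\frac1{(ny+il)^2+\frac14}=\frac{1}{l+\frac12-iny}-\frac{1}{l-\frac12-iny}.
\end{equation*}
The left-hand side of \eqref{F} is thus $C\big(\sum_n\sum_lu_{n,l}-\sum_l\sum_nu_{n,l}\big)$, with $C=1/(8\pi^2)$. Now $\sum_lu_{n,l}=0$ by telescoping, while \eqref{pf} gives
\begin{equation*}
\sum_l\sum_nu_{n,l}=\frac\pi y\sum_l\left(\coth\frac{\pi(l+\frac12)}y-\coth\frac{\pi(l-\frac12)}y\right)=\frac{2\pi}y.
\end{equation*}
We obtain $-1/(4\pi y)$, which is the right-hand side of \eqref{F} for $m=-1$.
\end{proof}

\section{Concluding remarks}\label{cr}
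The proof accounts for the shape of \eqref{maineqn}. Each monomial $p_ky^k$ in Ramanujan's formula acquires the factor $\zeta(1+k+z)\zeta(2m+1-k-z)$. The two even monomials produce the terms containing $\zeta(2m+1)$, and the odd ones produce the finite sum. At $z=0$ the factor attached to an odd $k$ equals $\pm\pi p_k$, which is why the Bernoulli numbers in \eqref{squareeqn} appear squared.

We have not treated the second generalization in \cite{dg}, which involves a parameter $N$, or the formulas in \cite{bansah} and \cite{gautam}. It is natural to ask whether convolutions of other Lambert-type series, or of more than two of them, lead to equally short proofs of those results.

\begin{thebibliography}{99}
\bibitem{bansah} S.~Banerjee and V.~Sahani, \emph{Transformation formulas for the higher power of odd zeta values and generalized Eisenstein series}, arXiv:2206.13331.

\bibitem{bs} B.~C.~Berndt and A.~Straub, \emph{Ramanujan's formula for $\zeta(2n+1)$}, in: Exploring the Riemann Zeta Function, Springer, Cham, 2017, 13--34.

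\bibitem{bradley} D.~M.~Bradley, \emph{Series acceleration formulas for Dirichlet series with periodic coefficients}, Ramanujan J. \textbf{6} (2002), 331--346.

\bibitem{brunault} F.~Brunault, \emph{R\'egulateurs modulaires explicites via la m\'ethode de Rogers--Zudilin}, arXiv:1602.03025.

\bibitem{ccvw} P.~Chavan, S.~Chavan, C.~Vignat and T.~Wakhare, \emph{Dirichlet series under standard convolutions: variations on Ramanujan's identity for odd zeta values}, arXiv:2107.06457.

\bibitem{chavan} S.~Chavan, \emph{An elementary proof of Ramanujan's identity for odd zeta values}, arXiv:2104.13223.

\bibitem{cohen} H.~Cohen, \emph{Some formulas of Ramanujan involving Bessel functions}, Publ. Math. Besan\c{c}on (2010), 59--68.

\bibitem{dixit} A.~Dixit, \emph{Recent developments pertaining to Ramanujan's formula for odd zeta values}, arXiv:2312.15501.

\bibitem{dg} A.~Dixit and R.~Gupta, \emph{A Ramanujan-type formula for $\zeta^2(2m+1)$ and its generalizations}, arXiv:1901.10373; published as \emph{On squares of odd zeta values and analogues of Eisenstein series}, Adv. in Appl. Math. \textbf{110} (2019), 86--119. Theorem numbers refer to the arXiv version.

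\bibitem{gautam} Y.~S.~Gautam, \emph{A general Lambert-type series for number fields and it's applications}, arXiv:2612.33007.

\bibitem{kosh} N.~S.~Koshliakov, \emph{On an extension of some formulae of Ramanujan}, Proc. London Math. Soc. (2) \textbf{41} (1936), 26--32.

\bibitem{rz} M.~Rogers and W.~Zudilin, \emph{From $L$-series of elliptic curves to Mahler measures}, Compos. Math. \textbf{148} (2012), 385--414.

\bibitem{sc} A.~Selberg and S.~Chowla, \emph{On Epstein's zeta-function}, J. Reine Angew. Math. \textbf{227} (1967), 86--110.

\bibitem{serre} J.-P.~Serre, \emph{A Course in Arithmetic}, Springer, New York, 1973.

\bibitem{titch} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Clarendon Press, Oxford, 1986.

\bibitem{watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}
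\end{document}
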